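\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\pf}{{\it Proof:} }
\newcommand{\pfend}{ $/\!\!/$\bigskip}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{\bf Finitely presented lattice-ordered groups that are simple or simple-by-cyclic.}
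\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A. M. W. Glass identified the finitely generated lattice-ordered groups with soluble word problem as those lying in $\ell$-simple $\ell$-subgroups of finitely presented ones. We show that the $\ell$-simple $\ell$-subgroup can be made an $\ell$-ideal with cyclic quotient:
\medskip

{\bf Theorem:} {\it The word problem of a finitely generated lattice-ordered group $G$ is soluble exactly when $G$ has an $\ell$-embedding into an $\ell$-simple lattice-ordered group, some lexicographic extension of which by $\Z$ is finitely presented.}
\medskip

We also determine when the cyclic quotient can be removed. There is an $\ell$-embedding of $G$ into a finitely presented $\ell$-simple lattice-ordered group if and only if $G$ has a faithful recursive action on a chain for which one can decide whether a word fixes an interval pointwise. Two generators and one relator then suffice. The tools are wreath products, counter machines and Thompson's group $T$.
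\end{abstract}

\section{Introduction}

Solubility of the word problem was given an algebraic meaning in 1974:

\begin{theorem}\label{bh}
{\rm (Boone--Higman \cite{BH})} The finitely generated groups with soluble word problem are the finitely generated subgroups of simple subgroups of finitely presented groups.
\end{theorem}

Glass carried this over to lattice-ordered groups ($\ell$-groups), using his analogue \cite{G06} of Higman's Embedding Theorem:

\begin{theorem}\label{gl}
{\rm (Glass \cite{G08})} The finitely generated $\ell$-groups with soluble word problem are the finitely generated $\ell$-subgroups of $\ell$-simple $\ell$-subgroups of finitely presented $\ell$-groups.
\end{theorem}

Theorem \ref{gl} gives no control over the $\ell$-ideals or the word problem of the finitely presented $\ell$-group. Our first result controls both.

\begin{theorem}\label{main}
A finitely generated $\ell$-group $G$ has soluble word problem if and only if there is an $\ell$-simple $\ell$-group $N$, containing $G$ as an $\ell$-subgroup, with a finitely presented lexicographic extension $H=N\rtimes\Z$. The only $\ell$-ideals of such an $H$ are $\{1\}$, $N$ and $H$, and $H$ has soluble word problem.
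\end{theorem}

Our second result says when the finitely presented $\ell$-group can itself be $\ell$-simple. Call an action of $G$ on a chain $\La$ {\it recursive} if $\La$, its order and the action are recursive. Such an action has {\it soluble interval problem} if an algorithm decides, given a word $w$ and $\alpha\leq\beta$ in $\La\cup\{\pm\infty\}$, whether $w$ fixes every point of $\La$ in $[\alpha,\beta]$.

\begin{theorem}\label{simple}
For a finitely generated $\ell$-group $G$, the following are equivalent.

{\rm (i)} $G$ $\ell$-embeds in a two-generator one-relator $\ell$-simple $\ell$-group.

{\rm (ii)} $G$ $\ell$-embeds in a finitely presented $\ell$-simple $\ell$-group.

{\rm (iii)} $G$ $\ell$-embeds in a finitely generated $\ell$-simple $\ell$-group whose relations are recursively enumerable.

{\rm (iv)} $G$ has a faithful recursive action with soluble interval problem.
\end{theorem}

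\begin{corollary}\label{cor}
Condition {\rm (i)} holds for every free $\ell$-group of finite rank. It also holds for every finitely generated $\ell$-group with soluble word problem that is a subdirect product of totally ordered groups.
\end{corollary}

For groups, Theorem \ref{bh} has been strengthened in several ways. By a theorem of Clapham \cite{C}, the finitely presented group may be given soluble word problem. Thompson \cite{Th} made the simple group finitely generated, and a recent preprint \cite{O} makes it finitely presented. Darbinyan and Steenbock \cite{DS} proved a version of Thompson's theorem for left-ordered groups. None of these results concerns lattice operations, and $\ell$-groups lack the amalgamation property \cite{P}. Theorem \ref{main} includes the $\ell$-group analogue of Clapham's theorem. Theorem \ref{simple} shows that, for an $\ell$-group, an embedding of Thompson's kind always leads to a finitely presented one.

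Section 2 contains the notation and the easy half of Theorem \ref{main}. Section 3 describes a case in which amalgamation is possible, and Section 4 constructs a machine. Theorems \ref{main} and \ref{simple} are proved in Sections 5 and 6. We use neither Theorem \ref{gl} nor \cite{G06}.
\medskip

Here is an outline. We construct a single $\ell$-group $U$ and, for each suitable $\ell$-group $B$, an $\ell$-group $W$ between the restricted and full wreath products of $B$ by $U$. Finitely many relations of $W$ imply all the relations of $B$. Finitely many more, together with those of $U$, imply all the relations of $W$. Since $U$ does not depend on $B$, we can choose $B$ so that its relations imply those of $U$ in a larger $\ell$-group. Only finitely many relations are then needed in all. For Theorem \ref{main} we put a copy of $U$ inside $B$ and conjugate $U$ onto it. For Theorem \ref{simple} we let $G$, $U$ and a lift of Thompson's group $T$ act on the real line, and take for $B$ an $\ell$-subgroup supported in a short interval and its integer translates. The coding of computations by $\ell$-group relations goes back to \cite{GG} and \cite{G06}. The additional difficulty here is that we need a presentation of the whole model.

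\section{Background and notation}

General references are \cite{G99} and \cite[Section 2]{G08}. We write $\N$ and $\Z_+$ for the non-negative and positive integers, and $\D$ for $\Z[1/2]$. In an $\ell$-group $G$ we put $f*g=g^{-1}fg$, $|f|=f\vee f^{-1}$ and $G_+=\{g:g>1\}$. By $f\perp g$ we mean $|f|\wedge|g|=1$, and $A^\perp$ is the convex $\ell$-subgroup of elements orthogonal to all of $A$. Orthogonal elements commute.

Generation and presentations refer to the variety of $\ell$-groups. Thus $f\leq g$ and $f\perp g$ are relations, and every element is a lattice combination of group words in the generators. Finitely many relators $w_i$ can be replaced by the single relator $\bigvee|w_i|$. A finitely generated $\ell$-group is {\it finitely presented over} certain finitely generated $\ell$-subgroups if it is defined by their relations and finitely many more.

An $\ell$-subgroup $A$ is {\it cofinal} if every element lies below an element of $A$. An element $u\geq1$ is a {\it unit} if $\langle u\rangle$ is cofinal. Finitely generated $\ell$-groups have units. An $\ell$-ideal {\it meets} $A$ if it contains a non-identity element of $A$. An $\ell$-group is {\it $\ell$-simple} if it has exactly two $\ell$-ideals.

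An {\it action} is an $\ell$-homomorphism, not necessarily injective, into the $\ell$-group of automorphisms of a chain. Actions are written on the right. A convex $\ell$-subgroup is {\it prime} if it contains $x$ or $y$ whenever $x\wedge y=1$. Its right cosets then form a chain with a transitive action. Maximal proper convex $\ell$-subgroups are prime.

\begin{theorem}\label{ho}
{\rm (Holland \cite{H63}, \cite{H76})} Every $\ell$-group has a faithful action. An $\ell$-group containing $x,y\geq1$ with $xy\not\leq y^2x^2$ is {\rm lawless}: it satisfies only the laws that hold in all $\ell$-groups.
\end{theorem}

In a faithful action, $fg^{-1}\perp c$ says that $f$ and $g$ agree on the set $\supp(c)$ of points moved by $c$. Also (see \cite[Section 2]{G08})
\begin{equation}\label{big}
g\geq1\ \hbox{ and }\ f*g\perp f\quad\hbox{imply}\quad f^n\leq g\ \hbox{ for all } n\in\Z.
\end{equation}

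If $\theta$ is an $\ell$-automorphism of $N$, the {\it lexicographic extension} $N\rtimes\langle t\rangle$ has $x*t=x\theta$ and $x<t$ for all $x\in N$. Each of its $\ell$-ideals either lies in $N$ or is the whole $\ell$-group.

\begin{lemma}\label{lex}
Suppose that $u\in N$ and that every element of $N$ lies below some $u\theta^n$ $(n\in\Z)$. Then $N\rtimes\langle t\rangle$ is defined by the relations of $N$, the relations $x*t=x\theta$, and $u\leq t$.
\end{lemma}

\pf These relations force $x\leq t$ for all $x\in N$. So the natural group homomorphism from $N\rtimes\langle t\rangle$ to the $\ell$-group they define preserves $g\mapsto g\vee1$.\pfend

The easy half of Theorem \ref{main}, and its last sentence, now follow by Kuznetsov's argument \cite{K}:

\begin{lemma}\label{kuz}
A finitely generated $\ell$-group with recursively enumerable relations and a least non-trivial $\ell$-ideal has soluble word problem.
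\end{lemma}

\pf Fix $c\neq1$ in that $\ell$-ideal. Then $w\neq1$ if and only if $c=1$ follows from the relations together with $w=1$. So both $w=1$ and $w\neq 1$ are recursively enumerable conditions.\pfend

\subsection{Wreath products}

Let $\bar K$ act on $\La$. An element $g$ of the full wreath product $A\Wr(\bar K,\La)$ has an image $\bar g\in\bar K$ and coordinates $g_\la\in A$, with $(gh)_\la=g_\la h_{\la g}$. The element $g\vee1$ has image $\bar g\vee1$, and
\begin{equation}\label{join}
(g\vee1)_\la=g_\la,\quad g_\la\vee1,\quad 1\qquad\hbox{according as}\qquad \la g>\la,\quad \la g=\la,\quad \la g<\la.
\end{equation}
The restricted wreath product is $A\wr(\bar K,\La)=(\sum_\La A)\bar K$. When $\La$ has a base point $o$, we identify $A$ with its copy at $o$. If $A$ and $\bar K$ have soluble word problem and the action is recursive, then (\ref{join}) solves the word problem of $A\wr(\bar K,\La)$, uniformly in the data.

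\subsection{Recursive actions}

In the next two lemmas, $G\neq\{1\}$ is recursively generated and has soluble word problem.

\begin{lemma}\label{prime}
Let $c_0\geq c_1\geq\cdots$ be a recursive sequence in $G_+$ such that each $g\geq1$ satisfies $c_n\leq g$ or $c_n\perp g$ for some $n$. Then one can construct a transitive recursive action of $G$ with a point $o$ moved by every $c_n$. Such a sequence can be constructed from any $c_0\in G_+$.
\end{lemma}

\pf An element $g$ lies outside the convex $\ell$-subgroup $\bigcup c_n^\perp$ exactly when $|g|\geq c_n$ for some $n$. So this subgroup is prime and recursive, and we use its cosets. To construct a sequence, list $G_+$ as $g_0,g_1,\dots$. Let $c_{n+1}=c_n\wedge g_n$ if this is not $1$, and $c_{n+1}=c_n$ otherwise.\pfend

The sparse function in the next proof is a device of B. H. and H. Neumann \cite{NN}.

\begin{lemma}\label{fg}
$G$ $\ell$-embeds in a finitely generated $\ell$-group $G'$ with soluble word problem. If $G$ has a faithful transitive recursive action, so does $G'$.
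\end{lemma}

\pf In $(G\wr\langle a\rangle)\Wr\langle t\rangle$, with both cyclic groups acting on $\Z$, let $f$ have coordinate $g_n$ at $2^n$ and $1$ elsewhere. Here $g_0,g_1,\dots$ lists $G_+$. Let $G'$ be generated by $a,f,t$. It contains $g_n=a\wedge(f*t^{-2^n})$, and hence $G$. A faithful transitive recursive action of $G$ on $\La$ gives one of $G'$ on $\La\times\Z\times\Z$.

Any word can be rewritten as $wt^k$, where $w$ is a word in finitely many $\langle t\rangle$-conjugates of $a$ and $f$. Outside a computable finite set of coordinates, at most one of these conjugates is non-trivial; it is a conjugate of $f$, and its value is strictly positive. Each conjugate of $f$ occurs in this way infinitely often. So finitely many computations in $G\wr\langle a\rangle$ and $\Z$ decide whether $w=1$.\pfend

\begin{lemma}\label{trans}
Every finitely generated $\ell$-group $G$ with soluble word problem $\ell$-embeds in another that has a faithful transitive recursive action.
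\end{lemma}

\pf We may assume $G\neq\{1\}$. Given $c\in G_+$, take a transitive recursive action on $\La$ with $oc>o$. For copies $G_i$ of $G$ $(i\in\Z)$, the $\ell$-groups
$$(\cdots(G_a\wr(G_{a+1},\La))\wr\cdots)\wr(G_b,\La)\qquad(a\leq b)$$
form a direct system of $\ell$-embeddings. Let $G^\dagger$ be the lexicographic extension of their union by the shift of indices. It is finitely generated and has soluble word problem. The element $c\in G_0=G$ exceeds all of $G_{-1}$, so the $\ell$-ideal that it generates in $G^\dagger$ contains $G$.

The construction is effective. Iterate it so that each strictly positive element of each stage is used as $c$ infinitely often. The union is $\ell$-simple and recursively generated, with soluble word problem. The actions given by Lemma \ref{prime} are faithful for it. Now apply Lemma \ref{fg}.\pfend

\section{Sockets.}

\begin{lemma}\label{rec}
Let $\bar K$ act transitively on $\La$, let $o\in\La$, and let $A$ be an $\ell$-subgroup of $A'$. Let $K\leq A\Wr(\bar K,\La)$ contain $\sum_\La A$ and project onto $\bar K$. Then $K'=(\sum_\La A')K$ is an $\ell$-subgroup of $A'\Wr(\bar K,\La)$. It is defined by the relations of $K$ and $A'$, the identification of their copies of $A$, and, for $k\in K$,
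\begin{equation}\label{two}
A'\perp k\ \hbox{ if } ok=o \hbox{ and } k_o=1;\qquad\quad A'*k\perp A'\ \hbox{ if } ok\neq o.
\end{equation}
\end{lemma}

\pf By (\ref{join}), $K'$ is an $\ell$-subgroup and satisfies these relations. Let $P$ be the $\ell$-group that they define. Choose $t_\la\in K$ with $ot_\la=\la$ and trivial coordinate at $o$. By (\ref{two}), the $\ell$-subgroups $A'_\la=A'*t_\la$ of $P$ are pairwise orthogonal, and $(a*t_\la)*k=(a*k_\la)*t_{\la k}$ for $a\in A'$, $k\in K$. So there is a natural group homomorphism $K'\to P$. We must show that it preserves $g\mapsto g\vee1$.

Let $P$ act faithfully on a chain, and let $X_\la$ be the set of points moved by $A'_\la$. Write $g=jk$ with $j\in\sum A'$ and $k\in K$, so that $g\vee1=j'(k\vee1)$ with $j'\in\sum A'$. Outside $\bigcup X_\la$, these two elements act as $k$ and $k\vee1$, as required.

Elements of $K'$ that fix $\la$ act on $X_\la$ through their coordinates at $\la$. This settles the case $\la g=\la$. Suppose $\la g>\la$. Then $g^{-1}\vee1$ acts trivially on $X_\la$, so $g$ and $g\vee 1=(g^{-1}\vee1)g$ agree there. They move no point of $X_\la$ down, since $k\vee1$ exceeds all of $A'_\la$ by (\ref{big}). Finally suppose $\la g<\la$. Then $g\vee1$ acts trivially on $X_\la$, and $g$ moves no point of $X_\la$ up, by the previous case for $g^{-1}$ at $\la g$.\pfend

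Let $V$ be the $\ell$-group of homeomorphisms of $\R$ generated by $\tau:x\mapsto x+1$ and $\sigma:x\mapsto2x$. Its elements are piecewise linear, with finitely many pieces and rational data. It acts faithfully and transitively on $\D$, with soluble interval problem, and we take $0$ as base point. It has the unit $\ep=\tau\vee|\sigma|$. It is lawless, as one sees by evaluating $xy$ and $y^2x^2$ at $0$ for $x=\tau$, $y=|\sigma|^2$. In an $\ell$-group containing a copy of $V$, we say that $y$ is {\it plugged into} that copy if
$$y\perp\sigma\qquad\hbox{and}\qquad|y|\leq\tau.$$

\begin{lemma}\label{plug}
Let $Y_0$ generate a cofinal $\ell$-subgroup of $Y$. Then $Y\wr V=Y\wr(V,\D)$ is defined by the relations of $Y$ and $V$ and those that plug each element of $Y_0$ into $V$.
\end{lemma}

\pf We deduce (\ref{two}), with $A=\{1\}$ and $K=V$. The relations make each $y\in Y$ orthogonal to $\sigma$ and bounded by a power of $\tau$. Each $v\in V$ is bi-Lipschitz. So if $0v=0$, then $|v|\leq|\sigma|^n$ for some $n$, and $Y\perp v$.

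If $0v\neq0$, the displacement of $|\sigma|\vee(|\sigma|*v)$ has a positive lower bound, while that of $\tau*v$ is bounded. Hence $y*v$ lies in the convex $\ell$-subgroup generated by $\sigma$ and $\sigma*v$. It is orthogonal to $\sigma*v$, so by Riesz decomposition it lies in the one generated by $\sigma$. Therefore $Y*v\perp Y$.\pfend

Call an $\ell$-subgroup $A\neq\{1\}$ of $K$ a {\it socket} if each $k\in K$ satisfies $A*k\perp A$ or $k\in AA^\perp$. Two sockets are {\it independent} if every conjugate of one is orthogonal to the other. The following are immediate.
\begin{itemize}
\item The non-trivial factors of a cardinal product are independent sockets.
\item Sockets of a socket of $K$ are sockets of $K$, and independent ones stay independent.
\item For $K$ as in Lemma \ref{rec}, $A$ is a socket if it is non-trivial. If also $\bar K$ is faithful, then every non-trivial $\ell$-ideal of $K$ meets $A$.
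\end{itemize}

Let $A$ be a socket of $K$, and let $A$ be cofinal in $A'$. To {\it substitute $A'$ for $A$} is to form the $\ell$-group $K'$ defined by the relations of $K$ and $A'$, with their copies of $A$ identified.

\begin{lemma}\label{sub}
In this situation:

{\rm (i)} $K$ is a cofinal $\ell$-subgroup of $K'$, and $A'$ is a socket of $K'$;

{\rm (ii)} every non-trivial $\ell$-ideal of $K'$ meets $K$ or $A'$;

{\rm (iii)} a socket of $K$ independent of $A$ is a socket of $K'$ independent of $A'$, and it acquires no new conjugates.
\end{lemma}

\pf We first put $K$ in the form of Lemma \ref{rec}. Let $E=AA^\perp$. By (\ref{big}), a positive element outside $E$ exceeds all of $A$. So if $1\leq k\leq a\in A$, then $k\in E$, and its component in $A^\perp$ must be $1$. Thus $A$ and $E$ are convex $\ell$-subgroups. If $x\wedge y=1$ and $x\notin E$, then $y\perp A$. So $E$ is prime.

Let $\La$ be the chain of cosets of $E$, with $o=E$ and a transversal $(t_\la)$, $t_o=1$. The conjugates $A*t_\la$ are pairwise orthogonal, and their sum $J$ is an $\ell$-ideal inside $E$. Let $k_\la$ be the component in $A$ of $t_\la kt_{\la k}^{-1}\in E$. This gives a group embedding of $K$ in $A\Wr(K/J,\La)$ which takes $J$ onto $\sum A$.

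It satisfies (\ref{join}). For $\la k=\la$, this is because $E\to A$ is an $\ell$-homomorphism. If $\la k>\la$, then $k\vee1$ exceeds $A*t_\la$. So $k^{-1}\vee1$ is orthogonal to $A*t_\la$, and $k\vee1=(k^{-1}\vee1)k$ has coordinate $k_\la$. If $\la k<\la$, then $k\vee1\perp A*t_\la$ in the same way.

The relations (\ref{two}) hold for $A$, and they follow for $A'$ by cofinality. So $K'=(\sum A')K$ by Lemma \ref{rec}, and (i) follows. An $\ell$-ideal that does not meet $A'$ is orthogonal to $\sum A'$. Its elements $jk$ then have trivial coordinates, so $j\in\sum A\subseteq K$. This proves (ii). A socket independent of $A$ is orthogonal to $\sum A$, hence to $\sum A'$, and (iii) follows.\pfend

\begin{lemma}\label{sigma}
Let $U$ be a cofinal $\ell$-subgroup of $X$, with a unit $u$. Let $x\mapsto x^\flat$ be an $\ell$-isomorphism of $U$ onto a socket $U^\flat$ of $X$ whose elements all lie below $u$. Put
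$$\Sigma(X)=\langle X,t:\ x*t=x^\flat\ (x\in U),\ u\leq t\rangle.$$
Then $X$ $\ell$-embeds in $\Sigma(X)$, the element $t$ is a unit exceeding all of $X$, and every non-trivial $\ell$-ideal meets $X$. Sockets of $X$ independent of $U^\flat$ are sockets of $\Sigma(X)$, and independent ones among them stay independent.
\end{lemma}

\pf Take copies $X_i$ of $X$ $(i\in\Z)$. Let $X_{[a,b]}$ be defined by the relations of $X_a,\dots,X_b$, with $U_{i+1}$ identified with $U_i^\flat$. It arises from $X_a$ by substituting $X_{[a+1,b]}$ for $U^\flat_a$. By Lemma \ref{sub} and induction, each $X_i$ $\ell$-embeds in it, $U_a$ is cofinal, each $X_{[i,b]}$ is a socket, and every non-trivial $\ell$-ideal meets some $X_i$. In particular the natural maps between the $X_{[a,b]}$ are injective. Let $X_\infty$ be their union. As $u_{a-1}$ exceeds $X_{[a,b]}$, Lemma \ref{lex} shows that $\Sigma(X)$ is the lexicographic extension of $X_\infty$ by the shift. This gives the first three assertions.

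Let $A$ be a socket of $X$ independent of $U^\flat$. By Lemma \ref{sub}(iii), $A_i$ is a socket of $X_{[i,b]}$ independent of $X_{[i+1,b]}$, with the same conjugates as in $X_i$. So $A_i$ is a socket of $X_\infty$ whose conjugates there are orthogonal to $X_j$ for all $j>i$, and independent sockets of this kind stay independent in $X_\infty$. If $x\in X_\infty$ and $n\neq0$, then $A_0*t^nx=A_n*x$ is therefore orthogonal to every socket of $X_0$ independent of $U_0^\flat$. The remaining assertions follow.\pfend

\section{The machine.}

This section is devoted to the following result.

\begin{proposition}\label{mach}
There is a finitely generated $\ell$-group $U$, with a faithful transitive recursive action with soluble interval problem on a dense chain $\Om$ without endpoints, that has the following property. For each finitely generated lawless $\ell$-group $B$ with recursively enumerable relations, there is a finitely generated $\ell$-group $W$ with
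$$B\wr(U,\Om)\leq W\leq B\Wr(U,\Om),$$
in which $U$ is cofinal, such that:

{\rm (a)} the relations of $B$ follow from finitely many relations of $W$;

{\rm (b)} $W$ is finitely presented over $U$;

{\rm (c)} $W$ is generated by $B$, $U$ and a finite set $\Phi=\Phi^{-1}$, and for all $f\in\Phi$ and $\om\in\Om$ there are $f'\in\sum_\Om B$ and $u\in U$ such that $|ff'^{-1}|\leq u$ and $u$ fixes every point below $\om$;

{\rm (d)} an element of $W$ that fixes all points above some $\om$, with trivial coordinates there, lies in $B\wr(U,\Om)$.
\end{proposition}

Values in $B$ will be carried along segments in a lattice $\Z^d$, as directed by a counter machine. The segments become long and far apart, so only finitely many local configurations occur at infinity. This will give (b).

\subsection{Counters and wires}

Using Cantor's pairing function, number the terms in variables $y_0,y_1,\dots$ by
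$${\sf t}_{3i}=y_i,\qquad {\sf t}_{3\langle i,j\rangle+1}={\sf t}_i{\sf t}_j^{-1},\qquad {\sf t}_{3\langle i,j\rangle+2}={\sf t}_i\vee{\sf t}_j.$$
Every $\ell$-group term is equivalent to one of these, and ${\sf t}_1=y_0y_0^{-1}$. List effectively all presentations with finitely many generators and recursively enumerable relators, using disjoint finite sets of variables for different entries. Choose primitive recursive functions $\varphi_1,\dots,\varphi_6$ as follows. The pair $(\varphi_1,\varphi_2)$ takes each value in $\N^2$ on arbitrarily long runs of consecutive integers. Next, $\varphi_3=3\langle\varphi_1,\varphi_2\rangle+1$ and $\varphi_4=\varphi_3+1$. The function $\varphi_5$ enumerates the numbers of all relators in the list, and $\varphi_6(k)=3k$.

As in \cite{Mi}, we index the counters of a counter machine by primes, one of them $2$. Their contents are coded by an element $n$ of the set $\cN$ of positive integers composed of these primes. Each state other than the halting state $0$ has an instruction of one of two kinds: multiply $n$ by $p$ and go to $q'$; or divide $n$ by $p$ and go to $q'$ if $p\mid n$, and otherwise go to $q''$. Let $\out(q,n)$ be the exponent of $2$ when the machine halts after starting at $(q,n)$.

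Fix a machine that halts from {\it every} configuration and has states $1,\dots,6$ with
$$\out(j,2^k)=\varphi_j(k),\qquad \out(j,n)=1\ \hbox{ if $n$ is not a power of } 2\qquad(1\leq j\leq6).$$
Such a machine exists. Primitive recursive functions are computed by loop programs \cite{MR}. If each loop is given a private counter, then each loop decrements a counter that its body does not touch, so the program halts wherever it is entered. An initial test of the other counters deals with the second condition.

Let $m$ be the product of the primes used. We need to know that $\cN$ is sparse.

\begin{theorem}\label{tij}
{\rm (Tijdeman \cite{Ti})} There is a constant $\kappa$ such that $n'-n>n/(\log n)^\kappa$ whenever $3\leq n<n'$ and $n,n'\in\cN$.
\end{theorem}

A {\it link} $(q,\mu;q',\mu';\Pi)$ stands for the equations $F_q(\mu n)=F_{q'}(\mu'n)$ $(n\in\Pi\cap\cN)$ in unknown functions $F_q$ on $\cN$. A multiplication gives the link $(q,1;q',p;\Z_+)$. A division gives $(q,p;q',1;\Z_+)$ and $(q,1;q'',1;\Z_+\setminus p\Z)$. We add $(0,1;0,p;\Z_+)$ for each odd $p\mid m$. Then we replace each link by three,
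$$(q,1;\hat q,1;\Z_+),\qquad(\hat q,\mu;\hat q',\mu';\Pi),\qquad(\hat q',1;q',1;\Z_+),$$
where $\hat q,\hat q'$ are two new states used for this link only, with the same outputs as $q,q'$. Since every computation halts, functions $F_q$ satisfy all the links if and only if
\begin{equation}\label{sol}
F_q(n)=F_0(2^{\out(q,n)})\qquad\hbox{for all $q$ and all } n\in\cN.
\end{equation}

Let $\Ga=\Z^d$ have basis vectors $e_q$, one for each state, except that $e_1=e_2=e_3=e_4$. Each link then determines its own coordinate plane. Distances in $\Ga$ are taken in the maximum norm. The points of $Z_q=\cN e_q$ are {\it nodes}. A {\it class} consists of the nodes $ne_q$ on one axis with $n$ in one residue class modulo $m$.

For a link $\la=(q,\mu;q',\mu';\Pi)$, put $\la(i,j)=\mu ie_q+\mu'je_{q'}$. For $n\in\Pi\cap\cN$, the set $\{\la(i,j):i,j\in\N,\ i+j=n\}$ is a {\it wire}. Its two ends are nodes. Let $Z_\la$ be the union of the wires of $\la$, and put
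$$R_\la=\la(\Z_+\times\N),\qquad R'_\la=\la(\Pi\times\{0\}),\qquad R''_\la=\la(\{0\}\times\Pi).$$
The {\it basic sets} are $\{0\}$, the classes, and the sets $Z_\la,R_\la,R'_\la,R''_\la$. Let $\cB$ be the Boolean algebra generated by their translates. The {\it $r$-pattern} of $\ga\in\Ga$ records which basic sets contain $\ga+g$, for each $g$ of norm at most $r$. Membership of a given set in $\cB$ depends only on the $r$-pattern, for a computable $r$.

\begin{lemma}\label{geom}
Given $r$, one can compute $n_0$ such that the following hold.

{\rm (i)} If $ne_q$ is a node and $n\geq n_0$, then no other node is within distance $r$ of it, every wire that comes within distance $r$ ends at it, and its $r$-pattern depends only on its class.

{\rm (ii)} The points of $Z^r_\la=\{\la(i,j)\in Z_\la: i,j>r,\ i+j\geq n_0\}$ all have the same $r$-pattern. No node and no other wire comes within distance $r$ of such a point.

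Moreover $Z^r_\la\in\cB$, and $Z_\la\setminus Z^r_\la$ is covered by a computable finite family of points and translates of classes.
\end{lemma}

\pf (i) For $n>r$, a node within distance $r$ has the form $n'e_q$, and a wire within distance $r$ has an end $n'e_q$. In both cases $|n'-n|\leq(m+1)r$, so $n'=n$ for large $n$ by Theorem \ref{tij}. Whether a wire of a given link ends at $ne_q$ depends only on $n$ modulo $m$. So does membership of $ne_q+g$ in $R_\la$, $R'_\la$ or $R''_\la$.

(ii) The points within distance $r$ have positive $e_q$- and $e_{q'}$-coordinates, so the only basic sets that can contain them are $R_\la$ and $Z_\la$. If $\la(i',j')$ is such a point, then $|i'+j'-i-j|\leq2r$. Apply Theorem \ref{tij} again.

Finally, $Z^r_\la$ differs from $Z_\la\cap(R_\la+\la(r,r+1))$ by a finite set, and a point of a wire with $\min(i,j)\leq r$ is within distance $mr$ of one of its ends.\pfend

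\begin{lemma}\label{empty}
One can decide whether a set $Y\in\cB$ is empty.
\end{lemma}

\pf There are finitely many classes, so we may assume that the finite ones are known. By Lemma \ref{geom}(i) we can decide whether a set in $\cB$ intersects a class, or a translate of a class. The rest of that lemma gives the same for translates of the $Z_\la$.

Let $Z$ be the union of the translates of classes and of sets $Z_\la$ that occur in the expression for $Y$. It remains to test $Y\setminus Z$. This equals $Y'\setminus Z$, where $Y'$ is definable in Presburger arithmetic and so is effectively semilinear \cite{GS}. If $Y'$ is finite, we test its points. Otherwise it contains an infinite arithmetic progression. If that progression contains infinitely many points of a translate of $Z_\la$, it lies in the corresponding plane and $i+j$ increases linearly along it. Since $\cN$ has density zero, those points have density zero in the progression. The same holds for classes. So $Y'\not\subseteq Z$.\pfend

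\subsection{The $\ell$-groups $U$ and $W$}

Order $\Ga$ by the sum of the coordinates, breaking ties lexicographically. A translate of $\N^d$ then has only finitely many points below any given point, and they can be listed.

Let $U_0$ consist of the functions $\Ga\to V$ that take finitely many values, each on a set in $\cB$. Put $U=U_0\Ga\leq V\Wr\Ga$. For $v\in V$ and $X\in\cB$, let $v_X$ be $v$ on $X$ and $1$ elsewhere. Thus $v_X*\ga=v_{X+\ga}$. For $v\geq1$ we have $v_{X\cap Y}=v_X\wedge v_Y$ and $v_{\Ga\setminus X}=v_\Ga v_X^{-1}$. So $U$ is generated by $\Ga$ and the $\sigma_X,\tau_X$ with $X$ basic or equal to $\Ga$. It acts faithfully and transitively on $\Om=\D\times\Ga$, ordered first by $\Ga$, with base point $o=(0,0)$.

The interval problem for this action is soluble. A word can be rewritten as $h\ga$ with $h\in U_0$ and $\ga\in\Ga$, and it has no fixed point unless $\ga=0$. The copies of $\D$ containing the ends of the interval are dealt with in $V$. So we must decide whether $h$ is trivial on a given interval of $\Ga$. Now $h$ is constant outside a computable translate of $\N^d$. If that constant is $1$, we can list the points of the support of $h$ below any bound, and Lemma \ref{empty} tells us whether there are others. If it is not $1$, then $h$ is non-trivial on every infinite interval of $\Ga$; and finite intervals can be recognised and listed.
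\medskip

Now let $B$ be given. Choose a presentation of it from our list, with variables $y_i$ $(i\in I)$ representing generators $b_i$. Evaluate terms in $B$ by sending $y_i$ to $b_i$ for $i\in I$, and to $1$ otherwise. For each state or link $x$, define $f_x:\Ga\to B$, trivial outside $Z_x$, as follows. At a node, $f_q(ne_q)$ is the value of ${\sf t}_{\out(q,n)}$. On a wire of $\la$, the function $f_\la$ is constant and agrees with $f_q$ and $f_{q'}$ at the respective ends. This is consistent by (\ref{sol}).

Regard the $f_x$ as elements of $(B\wr V)\Wr\Ga$, and let $W$ be generated by $U$, the $f_x$ and the copy of $B$ at $o$. Since $|f_x|\leq\tau_{Z_x}$, the $\ell$-subgroup $U$ is cofinal. For (c), let $\Phi$ consist of the $f_x^{\pm1}$. Take for $f'$ the restriction of $f$ to a large finite initial part of $Z_x$, and take $u=\tau_X$, where $X$ is the rest of $Z_x$. An element as in (d) is a function $\Ga\to B\wr V$ that is constant outside a translate of $\N^d$. The constant must be $1$, so the function has finite support. This proves (d).

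Write $f^{[g]}=f*(-g)$, so that $f^{[g]}(\ga)=f(\ga+g)$. The following finitely many relations hold in $W$.
\begin{itemize}
\item[(R1)] $f_x\perp\sigma_\Ga$ and $|f_x|\leq\tau_{Z_x}$; also $b_i\perp\sigma_\Ga$ and $|b_i|\leq\tau_{\{0\}}$.
\item[(R2)] For each link $\la$ from $q$ to $q'$:
$$f_\la\,(f_\la^{[\la(-1,1)]})^{-1}\perp\ep_{R_\la},\qquad f_\la f_q^{-1}\perp\ep_{R'_\la},\qquad f_\la f_{q'}^{-1}\perp\ep_{R''_\la}.$$
\item[(R3)] $f_3=f_1f_2^{-1}$, \ $f_4=f_1\vee f_2$, \ $f_5=1$.
\item[(R4)] $f_6^{[2^ie_6]}b_i^{-1}\perp\ep_{\{0\}}$ $(i\in I)$, and $|f_6|\leq\tau_{\{2^ie_6\,:\,i\in I\}}$.
\item[(R5)] Let $Z$ be a class in $Z_x$ if $x$ is a state, and let $Z=Z_x$ if $x$ is a link. For each sign such that $f_x^{\pm1}\vee1$ is trivial on a cofinite subset $Z'$ of $Z$, we take the relation $(f_x^{\pm1}\vee1)\perp\ep_{Z'}$ for one such $Z'$.
\end{itemize}

{\it Proof of\/} (a): Each set $R$ occurring in (R2) is obtained from a finite set $R^0$ by repeatedly adding one or two vectors $g$. Let $P$ be defined by (R1)--(R4) and the following finitely many relations of $U$:
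\begin{itemize}
\item $\Ga$ is abelian and centralises $\ep_\Ga$;
\item $\ep_\Ga=\ep_{\{0\}}\ep_{\Ga\setminus\{0\}}$, \ $\ep_{\{0\}}\wedge\ep_{\Ga\setminus\{0\}}=1$, \ $\tau_{\{0\}}\leq\ep_{\{0\}}$, \ $\tau_{Z_x}\leq\ep_\Ga$;
\item $\ep_{\{0\}}*\ga\leq\ep_R$ for $\ga\in R^0$, and $\ep_R*g\leq\ep_R$.
\end{itemize}
In $P$ we then have $\ep_{\{0\}}*\ga\leq\ep_R$ for all $\ga\in R$. The convex $\ell$-subgroup generated by $\ep_\Ga$ contains every $f_x^{[\ga]}$, and the one generated by $\ep_{\{0\}}$ is a cardinal factor of it. Let $f_x\langle\ga\rangle$ be the projection of $f_x^{[\ga]}$ on this factor.

By (R2), $f_\la\langle\ga\rangle$ is constant along each wire, and the functions $F_q(n)=f_q\langle ne_q\rangle$ satisfy the links. Put $a(n)=F_0(2^n)$. By (\ref{sol}), $F_j(2^k)=a(\varphi_j(k))$ for $1\leq j\leq 6$. So (R3) and (R4) give
$$a(3\langle i,j\rangle+1)=a(i)a(j)^{-1},\qquad a(3\langle i,j\rangle+2)=a(i)\vee a(j),\qquad a(\varphi_5(k))=1,$$
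and $a(3i)=b_i$ for $i\in I$. By induction, if ${\sf t}_n$ involves only the $y_i$ with $i\in I$, then $a(n)$ is its value at the $b_i$. Thus every relator of $B$ is trivial in $P$.\pfend

{\it Proof of\/} (b): Now let $P$ be defined by (R1)--(R5) and all relations of $U$. Let $J$ be the kernel of $P\to W$. By (a), $P$ contains $B$ as well as $U$. Let $P_0$ be generated by $U_0$ and the $\Ga$-conjugates of the $f_x$ and $b_i$. It has the unit $\ep_\Ga$, whose powers lie below every strictly positive element of $\Ga$. Hence $P=P_0\Ga$ and $J\subseteq P_0$.

For $X\in\cB$, let $\pi_X$ project the convex $\ell$-subgroup generated by $\ep_\Ga$ on the cardinal factor generated by $\ep_X$. Since $J$ is convex, $J\pi_X\subseteq J$. Call $X$ {\it null} if $J\pi_X=\{1\}$. The null sets form a translation-invariant ideal of $\cB$, and we must show that $\Ga$ is null. By (R1), the images under $\pi_X$ of the $\Ga$-conjugates of the $f_x$ and $b_i$ are plugged into $V_X=\{v_X:v\in V\}$.

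Fix $w\in J$, written as a word in elements of $U_0$ and elements $f_x^{[g]}$, $b_i^{[g]}$. Choose $r$ so that all these $g$ have norm at most $r$, and the values of these elements of $U_0$ depend only on $r$-patterns.
\medskip

{\it Step 1. Finite sets are null.} By (R4), we now have $a(3i)=1$ for $i\notin I$. So every $a(n)$ lies in $B$. Hence so does every $f_x\langle\ga\rangle$, since it is $1$ for $\ga\notin Z_x$ by (R1). Thus $w\pi_{\{0\}}$ lies in the $\ell$-subgroup generated by $B$ and $V_{\{0\}}$. By Lemma \ref{plug} this is a quotient of $B\wr V$, so it maps injectively into $W$. Therefore $w\pi_{\{0\}}=1$.
\medskip

{\it Step 2. Each class $Z$ is null.} We may assume that $Z$ is infinite. Remove finitely many points so that the remaining set $X$ satisfies Lemma \ref{geom}(i), stays at distance more than $r$ from $0$, and lies in the relevant sets $Z'$ of (R5). By Step 1 it suffices to prove $w\pi_X=1$.

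The elements of $U_0$ in $w$ project into $V_X$, and the $b_i^{[g]}$ project to $1$. Consider $f_x^{[g]}$. If $X+g$ misses $Z_x$, it projects to $1$. Otherwise $X+g\subseteq Z_x$. In that case either $x$ is a state on the axis of $Z$ and $g=0$, or $x$ is a link and each $\ga\in X$ is joined to $\ga+g$ along a wire of $x$. The steps along the wire are the same for all $\ga\in X$. So translates of (R2) give $f_x^{[g]}\pi_X=f_q\pi_X$ for a state $q$ on the axis of $Z$.

By (R3) and Lemma \ref{plug}, $w\pi_X$ is therefore the image of an element $w'$ of $F\wr V$, where $F$ is a free $\ell$-group. If the axis is that of $e_1$, then $F$ has two generators, mapped to $f_1\pi_X$ and $f_2\pi_X$. Otherwise it has one generator $y$, mapped to $f_q\pi_X$. Evaluate in $W$ at the points $\ga\in X$. We find that $w'$ has trivial image in $V$, and that each coordinate $s\in F$ of $w'$ vanishes at $(f_1(\ga),f_2(\ga))$, respectively at $f_q(\ga)$.

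In rank one, $s=(y\vee1)^i(y^{-1}\vee1)^j$ for integers $i,j$. If $i\neq0$, then $f_q\vee1$ is trivial on $X$, so $(f_q\vee1)\pi_X=1$ by (R5). The same applies to $j$. So $s$ has trivial image in $P$.

In rank two, suppose first that the integers in the class have an odd prime factor. Then $f_1$ and $f_2$ are trivial on $Z$, and both project to $1$ by (R5). Otherwise $X$ contains $2^ke_1$ for all large $k$ in an arithmetic progression. By the choice of $\varphi_1$ and $\varphi_2$, every pair of elements of $B$ occurs as $(f_1(\ga),f_2(\ga))$ with $\ga\in X$. As $B$ is lawless, $s=1$. In every case $w\pi_X=1$.
\medskip

{\it Step 3. Each $Z_\la$ is null.} By Steps 1 and 2 and Lemma \ref{geom}, it suffices to prove $w\pi_X=1$ for a cofinite subset $X$ of $Z^r_\la$ that lies in the relevant sets $Z'$. By Lemma \ref{geom}(ii) and (R2), each $f_x^{[g]}$ in $w$ projects to $1$ or to $f_\la\pi_X$. The set $X$ intersects all but finitely many wires of $\la$. So if $f_\la^{\pm1}\vee1$ is trivial on $X$, it is trivial on a cofinite subset of $Z_\la$. The rank one argument of Step 2 now applies.
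\medskip

{\it Step 4.} Let $X$ be the set of points at distance more than $r$ from $0$ and from every $Z_x$. Its complement is null, and $w\pi_X\in U_0\cap J=\{1\}$. So $w=1$. This completes the proof of Proposition \ref{mach}.\pfend

\section{The proof of Theorem \ref{main}}

Let $G$ be finitely generated with soluble word problem.

\begin{lemma}\label{M}
$G$ $\ell$-embeds in a finitely presented $\ell$-group $M$ with independent sockets $V',V''\cong V$ such that every non-trivial $\ell$-ideal of $M$ meets $V'$ or $V''$.
\end{lemma}

\pf By Lemma \ref{trans} we may assume that $G$ has a faithful transitive recursive action on a chain $\La$. Let $U^\flat$ be a copy of $U$, and put
$$B=(U^\flat\times V'\times V'')\wr(G,\La).$$
This is finitely generated and lawless, with soluble word problem. Let $W$ be given by Proposition \ref{mach}. Then $U^\flat,V',V''$ are pairwise independent sockets of $W$. Since both actions are faithful, every non-trivial $\ell$-ideal of $W$ meets one of them. A unit of $U$ moves $o$, and so exceeds all of $B$. We may therefore form $M=\Sigma(W)$ as in Lemma \ref{sigma}.

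By (a), finitely many relations of $M$ imply those of $B$, which include those of $U^\flat$. Conjugation by $t$ yields those of $U$, and (b) then yields those of $W$. So $M$ is finitely presented.

By Lemma \ref{sigma}, $V'$ and $V''$ are independent sockets of $M$, and every non-trivial $\ell$-ideal meets $U^\flat$, $V'$ or $V''$. If it meets $U^\flat=U*t$, it contains an element of $U_+$. That element moves a point of $\Om$, so it exceeds a conjugate of $B$. The $\ell$-ideal then contains $V'$.\pfend

{\it Proof of Theorem \ref{main}:} Take copies $M_i$ of $M$, with fixed finite generating sets, and new generators $t_i$ $(i\in\Z)$. Let $N$ be defined by the relations of the $M_i$ and, for each $i$:
\begin{itemize}
\item[(N1)] $t_{i-1}$ and the generators of $M_{i-1}$ are plugged into $V'_i$;
\item[(N2)] the generators of $M_i*t_i$ are plugged into $V''_{i-1}$;
\item[(N3)] $\ep''_{i-1}\leq t_i$, where $\ep''_{i-1}$ is the copy of $\ep$ in $V''_{i-1}$.
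\end{itemize}
Let $N_{[a,b]}$ have generators $M_a,\dots,M_b,t_{a+1},\dots,t_b$ and those of the relations that involve only these. We claim that each $M_i$ $\ell$-embeds in $N_{[a,b]}$, that every non-trivial $\ell$-ideal meets some $M_i$, and that $V''_b$ is a socket. For $b>a$ we also claim that $t_b$ is a unit exceeding all of $N_{[a,b-1]}$.

This is clear for $b=a$. For $b>a$, assume it for $Y=N_{[a,b-1]}$. Let $Z$ result from $M_b$ by substituting $Y\wr V'_b$ for $V'_b$. By Lemma \ref{plug}, $Z$ is defined by the relations of $Y$ and $M_b$ and those of (N1) for $i=b$. By Lemma \ref{sub}, $M_b$ is cofinal in $Z$, every non-trivial $\ell$-ideal of $Z$ meets $M_b$ or $Y$, and $V''_{b-1},V''_b$ are independent sockets of $Z$.

Apply Lemma \ref{sigma} to $X=Z\wr V$, with the cofinal $\ell$-subgroup $V$, the unit $\ep$, the socket $V''_{b-1}$ and the letter $t_b$. Present $X$ by Lemma \ref{plug}, and eliminate the generators of $V=V''_{b-1}*t_b^{-1}$. The relations added to those of $Z$ become (N2) and (N3) for $i=b$. So $\Sigma(X)=N_{[a,b]}$, and the claim follows from Lemma \ref{sigma}.

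The claim makes the natural maps between the $N_{[a,b]}$ injective, and $N$ is their union. In particular $G\leq M_0\leq N$. Let $J$ be a non-trivial $\ell$-ideal of $N$. It meets some $M_i$, and so meets $V'_i$ or $V''_i$. By Lemma \ref{plug}, an element of $V_+$ exceeds a conjugate of $|y|$ for each $y$ plugged into $V$. Hence, for every $i$,
$$J\hbox{ meets }V'_i\ \Longrightarrow\ M_{i-1}\cup\{t_{i-1}\}\subseteq J,\qquad J\hbox{ meets }V''_i\ \Longrightarrow\ M_{i+1}\subseteq J.$$
So $J$ contains one $M_i$, and then all the $M_i$ and $t_i$. Thus $N$ is $\ell$-simple.

Let $H=N\rtimes\langle s\rangle$ be the lexicographic extension by the shift of indices. Each element of $N$ lies below some $t_i$. By Lemma \ref{lex}, $H$ has generators $M_0,t_0,s$, and is defined by the relations of $M_0$, the relations (N1)--(N3) for $i=0$, and $t_0\leq s$. So $H$ is finitely presented.\pfend

\section{The proof of Theorem \ref{simple}}

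Clearly (i) implies (ii), and (ii) implies (iii).

\subsection{From simplicity to an action}

\begin{lemma}\label{cover}
Let $S$ be finitely generated and $\ell$-simple, and let $c>1$ and $h\geq1$ in $S$. Then some product $b$ of conjugates $c*k$, with $1\leq k\leq h$, satisfies $c\wedge(bh^{-1}\vee1)\neq1$.
\end{lemma}

\pf As $S$ has a unit, it has a maximal proper convex $\ell$-subgroup. It acts faithfully on the chain $\La$ of cosets, and on the Dedekind completion of $\La$. Choose $\alpha\in\La$ moved by $c$. It suffices to find $b$ with $\alpha b>\alpha h$. If there is none, the points $\alpha b$ have a supremum $\beta$, which is fixed by all the $c*k$. Moreover $\beta h^{-1}\leq\alpha<\alpha c\leq\beta$.

Some $t\in S$ has $\alpha\leq\beta t\leq\alpha c$. Otherwise $\beta\notin\La$, and the points of $\La$ not separated from $\alpha$ by the orbit of $\beta$ form a proper convex block containing $\alpha c$. Its stabiliser would contradict the maximality of the stabiliser of $\alpha$. Put $k=(t^{-1}\vee1)\wedge h$. Then $\beta k^{-1}=\beta t$ is moved by $c$, so $\beta$ is moved by $c*k$. This is a contradiction.\pfend

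{\it Proof that\/} (iii) {\it implies\/} (iv): Let $G\leq S$ be as in (iii). By Lemma \ref{kuz}, $S$ has soluble word problem. Construct a sequence $(c_n)$ in $S$ as in Lemma \ref{prime}, inserting one extra step for each pair $g,h\geq1$. At that step, search for $b$ as in Lemma \ref{cover}, with $c=c_n$. If $g\perp b$, put $c_{n+1}=c_n\wedge(bh^{-1}\vee1)$. Otherwise $g$ is not orthogonal to some factor $c_n*k$ of $b$, and we put $c_{n+1}=c_n\wedge(g*k^{-1})$.

Consider the resulting action, which is faithful because $S$ is $\ell$-simple. In the first case $ob>oh$. So $b$ moves every point of $[o,oh]$, and $g$ fixes them all. In the second case $g$ moves $ok\in[o,oh]$. By transitivity, this solves the interval problem for bounded intervals. The elements whose support is bounded above form an $\ell$-ideal, and it is proper because a unit has no fixed point. The same holds below. So only the identity fixes a half-line. Now restrict the action to $G$.\pfend

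\subsection{An action on the line}

Suppose that $G$ acts on $\La$ as in (iv). Let $\Xi$ be obtained by replacing each point of $\La$ by a copy of $\Q$ and placing $\Om$ above the result. Then $\Xi$ is dense without endpoints, and $K=G\times U$ acts faithfully on it with soluble interval problem.

Let $D$ be the group of maps $x\mapsto2^ix+a$ $(i\in\Z,\ a\in\D)$. Write $\nu(n)$ for the exponent of $2$ in $n$, and put
$$C=\Big\{\sum_{n\geq1}2^{-2^{2n+\xi(\nu(n))}}:\ \xi\in\{0,1\}^\N\Big\},\qquad p=\max C.$$
This is a Cantor set of irrationals in $(0,1)$. If two of its points are related by $d\in D$, their binary expansions eventually agree after a shift. The digits $1$ occur at powers of $2$, so the shift is zero. Each value of $\xi$ is used infinitely often, so the points coincide. Therefore
\begin{equation}\label{disj}
Cd\cap C=\emptyset\qquad(1\neq d\in D).
\end{equation}

The bounded gaps of $C$ have computable endpoints, and we can compute which gap contains a given rational. By a back-and-forth argument, index the bounded gaps recursively and in order as $I_\om$ $(\om\in\Xi)$. Choose, effectively in $\om$, an increasing homeomorphism $\theta_\om:\R\to I_\om$ that is piecewise in $D$, with locally finitely many dyadic breakpoints. For $k\in K$, let $\hat k$ be the homeomorphism of $\R$ that equals $\theta_\om^{-1}\theta_{\om k}$ on each $I_\om$ and is the identity outside $[\min C,p]$. It preserves $C$. Let $z$ be translation by $1$, and identify $k$ with the homeomorphism that commutes with $z$ and equals $\hat k$ on $[0,1]$. This is a faithful action of $K$.

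Let $\tilde T$ be the group of homeomorphisms that commute with $z$ and are piecewise in $D$, with locally finitely many dyadic breakpoints. It is the lift of Thompson's group $T$, and is finitely generated \cite{CFP}. A {\it bump on} an open dyadic interval $J$ of length less than $1$ is a positive element of $\tilde T$ with support $J+\Z$. For homeomorphisms commuting with $z$, compactness gives
\begin{equation}\label{comp}
\overline{\supp(f)}\subseteq\supp(g)\quad\Longrightarrow\quad|f|\leq|g|^n\ \hbox{ for some } n.
\end{equation}
Finitely many $\tilde T$-translates of any non-empty $z$-invariant open set cover $\R$. So {\it every $\ell$-group of homeomorphisms that commute with $z$ is $\ell$-simple if it contains $\tilde T$}.

Let $S$ be the $\ell$-group generated by $\tilde T$ and $K$. A {\it chart} is a map $d\hat kd'$ with $d,d'\in D$ and $k\in K$.

\begin{lemma}\label{chart}
Given a word in the generators of $S$ and a compact rational interval, one can compute a subdivision into rational intervals on each of which the word equals a specified chart. The word problem of $S$ is soluble.
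\end{lemma}

\pf We can decide whether a compact rational interval misses $C$. If it does, $\hat k$ is computably piecewise in $D$ on it. In particular, charts map rationals to rationals computably. The first assertion holds for the generators and is preserved by inversion. We check products and the operation $w\mapsto w\vee1$.

Consider $(d_1\hat kd_2)(d_3\hat k'd_4)$. If $d_2d_3=1$, it is a chart. Otherwise, by (\ref{disj}), no point $x$ has both $xd_1\in C$ and $xd_1\hat kd_2d_3\in C$. By compactness, a search finds a subdivision such that, on each piece, one of these two conditions never holds. One factor is then piecewise in $D$, so the product is piecewise a chart.

Consider $w=d\hat kd'$. If $d'=d^{-1}$, then $w\vee1$ is the chart given by $k\vee1$. In this case $w$ is trivial on an interval $J$ exactly when $k$ fixes every $\om$ for which $I_\om$ intersects $Jd$. That is an instance of the interval problem. If $d'\neq d^{-1}$, then $w$ fixes no point of $Cd^{-1}$, by (\ref{disj}). A search then finds a subdivision in which each piece either misses $Cd^{-1}$ or is disjoint from its image. On such a piece we can compute $w\vee1$ and decide whether $w$ is trivial. Applying these tests on $[0,1]$ solves the word problem.\pfend

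\subsection{A finite presentation}

We use the following device twice. Let an $\ell$-homomorphism with domain $P$ be injective on an $\ell$-subgroup $Y$, and let $P$ act faithfully on a chain $X$. Say that $g\in P$ is {\it $Y$-like at} $x\in X$ if $gy^{-1}\perp c$ for some $y,c\in Y$ with $xc\neq x$.
\begin{itemize}
\item[(L1)] The elements that are $Y$-like at $x$ form a sublattice. If $g$ is $Y$-like at $x$ and $h$ is $Y$-like at $xg$, then $gh$ is $Y$-like at $x$.
\item[(L2)] An element of the kernel that is $Y$-like at $x$ fixes $x$.
\end{itemize}
For (L1), use $|c|\wedge|c'|$ and $|c|\wedge|c'*y^{-1}|$, where $c'$ is the witness for the second element. For (L2), note that $y\perp c$ holds in the image, and hence in $Y$; so $xg=xy=x$.

\begin{lemma}\label{local}
$S$ is finitely presented over a finitely generated lawless $\ell$-subgroup $B$ supported in $I_o+\Z$, where $o$ is the base point of $\Om$.
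\end{lemma}

\pf Choose $x_0\in\D$ and $l=2^r$ so that the intervals $J_j=(x_0-j/l,x_0+j/l)$ lie in $I_o$ for $j\leq6$. Let $\rho$ be translation by $1/l$. By Riesz decomposition, $S$ has a finite generating set $A$ with $|a|\leq\rho$ for all $a\in A$. Since $\rho^l$ is central, we may assume that $A$ is closed under inversion and conjugation by $\rho$.

Take bumps $c,c_1,c_2$ on $J_1,J_5,J_6$ such that $c_1$ moves $J_4$, and $c_2$ moves $J_5$, entirely above itself. Write $[g]_i=(g\wedge c_i)\vee c_i^{-1}$. Let $B_0$ be generated by $c$ and the $[a\rho^e]_1$ with $a\in A$, $|e|\leq2$. Then $c_2$ exceeds all of $B_0$. Let $B$ be generated by $B_0$, $c_2$, the $[\rho^n]_2$ with $|n|\leq l$, and two bumps $x,y$ on subintervals of $I_o$ with $xy\not\leq y^2x^2$.

Let $P$ be generated by $A$, subject to the relations of $B$, those describing inversion and conjugation by $\rho$ on $A$, and
$$|a|\leq\rho,\qquad c_2\leq\rho^l,\qquad a\rho^e[a\rho^e]_1^{-1}\perp c\qquad(a\in A,\ |e|\leq2),$$
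$$c*a\leq\Big(\bigvee_{|e|\leq2}c*\rho^e\Big)^{k}\quad(a\in A),\qquad\quad\rho\leq\Big(\bigvee_{0\leq j<l}c*\rho^j\Big)^{k}.$$
These hold in $S$ for large $k$, by (\ref{comp}). They imply that $[\rho^n]_2\in B$ for all $n$, since $[\rho^n]_2=c_2^{\pm1}$ for $|n|\geq l$.

Let $P$ act faithfully on a chain, and let $x\in\supp(c)$. Every group word $g$ in $A$ equals some $h\rho^n$, where $h$ is $B_0$-like at $x$ and $xh\in\supp(c)$. Indeed, $h\rho^na=ha'\rho^n$ with $a'\in A$. The relation for $c*a'$ gives $e$ with $|e|\leq2$ and $xha'\rho^e\in\supp(c)$, and we replace $h$ by $ha'\rho^e$.

So, on the support of an element of $B_0$ that moves $x$, the element $(g\vee1)\wedge c$ agrees with
$$(y\rho^n\vee1)\wedge c=y\big((\rho^n\vee y^{-1})\wedge y^{-1}c\big)$$
for some $y\in B_0$. Both $y^{-1}$ and $y^{-1}c$ lie between $c_2^{-1}$ and $c_2$. We may therefore replace $\rho^n$ by $[\rho^n]_2$ on the right. Thus $(g\vee1)\wedge c$ is $B$-like at $x$. By distributivity and (L1), so is $(w\vee1)\wedge c$ for every $w\in P$.

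If $w\geq1$ lies in the kernel of $P\to S$, then (L2) gives $w\wedge c=1$. The same holds for the conjugates of $w$, so $w\perp\rho$ by the last relation. As $\rho$ is a unit of $P$, we get $w=1$.\pfend

By Lemma \ref{chart}, the relations of $B$ are recursively enumerable. Let $W$ be given by Proposition \ref{mach}. Transport $B$ to each $I_\om$ $(\om\in\Om)$ by $\theta_o^{-1}\theta_\om$. This gives a faithful action of $W$ on $\R$ that commutes with $z$, fixes $p$, and extends the actions of $B$ and $U$. Let $L$ be generated by $S$ and $W$. It is $\ell$-simple and contains $G$.

The new generators agree locally with elements of $S$, except at $p+\Z$. The idea of controlling a presentation through the germs at such a point appears, for groups, in the work of Belk, Hyde and Matucci \cite{BHM}.

\begin{lemma}\label{germ}
$L$ is finitely presented over $S$ and $W$.
\end{lemma}

\pf Let $P$ be defined by the relations of $S$ and $W$, with their copies of $B$ and $U$ identified and with $z$ central. Then $z$ is a unit of $P$. Let $P$ act faithfully on a chain $X$ with no global fixed point, so that $z$ moves every point. Let $S^0$ consist of the elements of $S$ that are trivial on some interval $(p-\delta,p)$. It contains $G$ and $\sum_\Om B$. Let $X_0$ be the set of points of $X$ fixed by $S^0$. We need four facts.
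\medskip

(F1) {\it If $s\in S$ and $ps>p$, then $xs>x$ for all $x\in X_0$.} For there is a bump $c\in S^0$ such that $s\vee c$ moves every real number. By (\ref{comp}), some power of $s\vee c$ exceeds $z$.
\medskip

(F2) {\it If $c\in S^0$ and $f\in\Phi$, then $ff'^{-1}\perp c$ in $P$ for some $f'\in S^0$.} Use Proposition \ref{mach}(c), with $\om$ so large that $u\perp c$.
\medskip

(F3) {\it $X_0$ is invariant under $W$.} It is invariant under $B\leq S^0$, and under $U$, which normalises $S^0$. Suppose $x\in X_0$, $f\in\Phi$ and $xf\notin X_0$. By (F2) for $f^{-1}$, we have $x=xfs$ for some $s\in S^0$. Then $xf=xs^{-1}=x$, a contradiction.
\medskip

(F4) {\it If $s\in S$ fixes $p$, then $s\in S^0U$.} Near the irrational point $p$, the element $s$ equals a chart $d\hat kd'$. If $pd\notin C$, then near $p$ it equals an element of $D$ fixing $p$, which must be $1$. If $pd\in C$, then $d=d'=1$ by (\ref{disj}), and $k\in GU$.
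\medskip

Say that $(v,s)\in W\times S$ {\it represents} $w\in P$ if $w$ agrees with $vs$ on $X_0$, and their images in $L$ agree on some interval $(p-\delta,p)$. We show that every $w$ is represented.

Let $(v,s)$ represent $w$. Clearly $ws'$ is represented for $s'\in S$. Let $f\in\Phi$. If $ps\in p+\Z$, then $s\in S^0uz^n$ for some $u\in U$ and $n\in\Z$, by (F4). By (F3), $(vuf,z^n)$ then represents $wf$. Otherwise take a bump $c\in S^0$ that moves $ps$. By (F1), applied to $c*s^{-1}$, it moves every point of $X_0s$. So $(v,sf')$ represents $wf$, with $f'$ as in (F2). Thus all group words in $S\cup\Phi$ are represented.

Now let $(v,s)$ and $(v',s')$ represent $w$ and $w'$. If $ps=ps'$, then by (F3) and (F4) we may assume $s=s'$. In that case $(v\vee v',s)$ and $(v\wedge v',s)$ represent $w\vee w'$ and $w\wedge w'$. If $ps<ps'$, choose $u\in U$ above $|v|$ and $|v'|$. By (F1),
$$xvs\leq xus<xu^{-1}s'\leq xv's'\qquad(x\in X_0).$$
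In $\R$, $vs$ lies below $v's'$ near $p$ by continuity. So $(v',s')$ represents the join and $(v,s)$ the meet. Hence every element of $P$ is represented.

Let $w$ lie in the kernel of $P\to L$, and let $(v,s)$ represent it. Then $ps=p$, so we may assume $s=1$. Now $v$ is trivial on an interval $(p-\delta,p)$. By Proposition \ref{mach}(d), $v$ lies in $B\wr(U,\Om)\leq S$, and so in $S^0$. Thus the kernel fixes $X_0$ pointwise. Being normal, it fixes every $P$-orbit that intersects $X_0$. On the other orbits, (F2) and (L1) make every element of $P$ $S$-like at every point, and (L2) applies. So the kernel is trivial.\pfend

{\it Proof that\/} (iv) {\it implies\/} (i): By Proposition \ref{mach}(a), finitely many relations of $L$ imply those of $B$. Adding finitely many at each step, we obtain those of $S$ (Lemma \ref{local}), which include those of $U$; then those of $W$ (Proposition \ref{mach}(b)); and then those of $L$ (Lemma \ref{germ}). So $L$ is finitely presented, and one relator suffices on any finite generating set.

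It remains to find two generators. Let $\rho$ be translation by $\eta=2^{-r}$, with $r$ large. Copies of Thompson's group $F$ on overlapping arcs that cover the circle generate $T$. So $\tilde T$ is generated by $\rho$ and the two generators of the copy of $F$ supported in $(0,2\eta)+\Z$. An element of $\tilde T$ conjugates $K$ and $W$ to have support in the same set. Taking positive and negative parts, we see that $L$ is generated by $\rho$ and elements $y_1,\dots,y_k\geq1$ supported there, where $k$ does not depend on $r$. Let $y_0$ be a bump on $(-\eta,3\eta)$ above all the $y_i$. Take $r>k+4$ and put $x=\prod_{i=0}^k(y_i*\rho^{2^{i+2}})$. Since the non-zero differences of powers of $2$ are distinct,
$$(x*\rho^{-4})\wedge(x*\rho^{-2^{i+2}})=y_0\wedge y_i=y_i\qquad(1\leq i\leq k).$$
So $x$ and $\rho$ generate $L$.\pfend

{\it Proof of Corollary \ref{cor}:} Suppose that $G$ has soluble word problem and recursive actions on $\La_0,\La_1,\dots$ with uniformly soluble interval problems. Suppose also that each $g\neq1$ acts non-trivially on infinitely many $\La_n$. Then the action on the ordinal sum satisfies (iv). Indeed, an interval that is bounded above intersects finitely many summands, and only $1$ fixes a final segment.

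In a subdirect product of totally ordered groups, each $c^\perp$ is normal. So in the actions of Lemma \ref{prime}, an element that fixes one point fixes all. Use these actions, taking each $c_0\in G_+$ infinitely often. For a free $\ell$-group, use the actions on $\D$ given by all maps of the generators into $V$, each infinitely often. They suffice because $V$ is lawless, and the word problem is soluble by \cite{HM}.\pfend

We finish by checking that Theorems \ref{main} and \ref{simple} describe different classes, so that the quotient $\Z$ in Theorem \ref{main} is needed.
\medskip

{\bf Example.} Let $H_1=\langle a\rangle\wr\langle k\rangle$ and $H_2=H_1\times H_1$. The triples $(c,g,h)=(a,a*k,k^2)$ in $H_1$ and $(c,g,h)=((a,1),(1,a),(k,k))$ in $H_2$ generate copies of the same $\ell$-group $H_0=(\Z\times\Z)\wr\Z$. Let $E_1,E_2$ be disjoint recursively enumerable sets that no recursive set separates. Put $G_n=H_i$ if $n\in E_i$, and $G_n=H_0$ otherwise. Generate the cardinal sum of the $G_n$ by the triples $(c_n,g_n,h_n)$, adding $k$ or $(k,1)$ when $n$ is enumerated into $E_1$ or $E_2$. The word problem is soluble, since a word without the added generator has its $n$th coordinate in $H_0$. By Lemma \ref{fg}, the sum $\ell$-embeds in a finitely generated $G$ with soluble word problem.

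In a faithful recursive action of $G$, we can find a point $\alpha$ moved by $c_n$. If $n\in E_1$, then $g_n$ moves $\alpha k\in[\alpha,\alpha h_n]$. If $n\in E_2$, then $(k,1)$ moves every point of that interval, so $g_n$ fixes them all. A solution of the interval problem would separate $E_1$ from $E_2$. So $G$ does not satisfy (iv).

\end{document}
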